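\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Weak Lefschetz property in height three]{An elementary proof of the
Weak Lefschetz property for height three complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=K[x,y,z]/(f_1,f_2,f_3)$ be a graded Artinian complete intersection,
where $K$ has characteristic zero. Harima, Migliore, Nagel and Watanabe deduced
from the Grauert--M\"ulich theorem that $A$ has the Weak Lefschetz property. We
give a short proof using only unique factorization, the product rule and the
self-duality of $A$. It treats all degrees at once. It also works, unchanged,
over an infinite field of characteristic $p$ when the socle degree is at most
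$2p-2$, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

A standard graded Artinian algebra $A$ over a field $K$ is said to have the
{\em Weak Lefschetz property} if, for some linear form $\ell$, each of the maps
$\times\ell:A_{t-1}\to A_t$ is injective or surjective. In characteristic zero,
monomial complete intersections have this property \cite{stanley},
\cite{watanabe1}, \cite{RRR}, and all complete intersections are conjectured to
have it. See \cite{BMMN} for recent progress.

For three variables the conjecture is the main theorem of Harima, Migliore,
Nagel and Watanabe (\cite{HMNW}, Theorem 2.3 and Corollary 2.4). Their proof has
two cases. If one generator has large degree, they quote a result of Watanabe
\cite{watanabe2}. Otherwise they show that the syzygy bundle on $\mathbb P^2$ is
semistable, and obtain its splitting on a general line from the
Grauert--M\"ulich theorem. Brenner and Kaid (\cite{BK}, Corollary 2.4) treated
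both cases by means of vector bundles, and Failla, Flores and Peterson
\cite{FFP} extended the result to the first cohomology module of any rank two
bundle on $\mathbb P^2$. All the earlier proofs that we know rest on the
Grauert--M\"ulich theorem, which carries the main difficulty.

In this note we prove the theorem by a direct computation with polynomials
(Theorem \ref{main}). Let $L=z+ax+by$, where $a$ and $b$ are indeterminates, and
suppose that
\[
LF=u_1f_1+u_2f_2+u_3f_3
\]
in a degree where injectivity is expected. We may take the $u_i$ to be coprime
and free of $z$. A degree count on one cross product shows that
$y\,\partial_a-x\,\partial_b$ kills the $u_i$. We may then apply
$x^{-1}\partial_a$ repeatedly without creating denominators, and doing so shows
that $F\in(f_1,f_2,f_3)$.

No sheaves, semistability or free resolutions are needed. There is no division
into cases according to the degrees, and no extension of the ground field. The
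characteristic enters only through division by integers not exceeding the degree
of the relation. Hence the same proof gives the Weak Lefschetz property over an
infinite field of characteristic $p$, provided that the socle degree is at most
$2p-2$. This bound is known for monomial complete intersections (see
\cite{cook} and \cite{KMRR}, Theorem 1.5). We have not found it in the
literature for arbitrary complete intersections of height three.

The ingredients have precedents. The closest is the usual proof of the
Grauert--M\"ulich theorem (\cite{OSS}, Chapter II, \S2), from which we take the
idea of differentiating along the pencil of lines through a point; Remark
\ref{geometry} makes the comparison. Differentiation with respect to the
coefficients of a generic linear form also underlies the Socle Lemma of Huneke
and Ulrich \cite{HU}. The cross product of two syzygies is familiar from the
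theory of moving lines \cite{CSC}, and a $2\times2$ minor that vanishes for
degree reasons is used in the proof of \cite{BMMN}, Theorem 4.2. The last steps
of Lemma \ref{killed} and of Proposition \ref{injective} are standard devices
for locally nilpotent derivations \cite{freudenburg}.

\section{Derivations and the Weak Lefschetz property in height three}

Let $R=K[x,y,z]$, where $K$ is a field. Let $I=(f_1,f_2,f_3)$ be generated by
forms of positive degrees $d_1,d_2,d_3$, and assume that $A=R/I$ is Artinian.
Put $s=d_1+d_2+d_3-3$. We will use the textbook fact that $A$ is Gorenstein of
socle degree $s$ (see \cite{BH}). That is, $A_j=0$ for $j>s$, and multiplication
\begin{equation}\label{pairing}
A_j\times A_{s-j}\longrightarrow A_s\cong K
\end{equation}
is a perfect pairing for $0\le j\le s$.

Adjoin two indeterminates $a,b$ {\em of degree zero}, and set
\[
S=K[a,b,x,y],\qquad T=S[z]=R[a,b],\qquad L=z+ax+by .
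\]
The substitution $z\mapsto -ax-by$ identifies $T/(L)$ with $S$, so $L$ is prime.
Consider the derivation
\[
D=y\,\partial_a-x\,\partial_b
\]
of $T$. It kills $R$ and $L$, maps $S$ into $S$, and raises degrees by one.

We write $f=(f_1,f_2,f_3)$, apply derivations to triples entry by entry, and use
the ordinary dot and cross products. A triple $v\in S^3$ is {\em primitive} if
its entries have greatest common divisor $1$. For $v,w\in S^3$,
\begin{equation}\label{multiple}
\text{if $v$ is primitive and $v\times w=0$, then $w=hv$ for some $h\in S$.}
\end{equation}
Indeed, $w=hv$ for some fraction $h$, and the denominator of $h$ in lowest terms
divides every entry of $v$. As usual, $0$ is homogeneous of every degree.

\begin{lemma}\label{killed}
Let $u\in S^3$ be primitive, with $u_i$ homogeneous of degree $t-d_i$, where
$2t\le s+1$. If $u\cdot f=LF$ with $F\in T$, then $Du=0$ and $DF=0$.
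\end{lemma}

\begin{proof}
Let $g=f(x,y,-ax-by)\in S^3$. Since $I$ contains a power of $x$ and a power of
$y$, so does the ideal $(g_1,g_2,g_3)$ of $S$. Hence $g$ is primitive.

Applying $D$ to $u\cdot f=LF$ gives $Du\cdot f=L\,DF$. Modulo $L$ these two
equations become $u\cdot g=Du\cdot g=0$. Thus $w=u\times Du$ satisfies
\[
g\times w=(g\cdot Du)\,u-(g\cdot u)\,Du=0,
\]
and by (\ref{multiple}) each $w_i$ is a multiple of $g_i$. But $g_i$ is
homogeneous of degree $d_i$, while for $\{i,j,k\}=\{1,2,3\}$ the entry $w_i$ is
homogeneous of degree
\[
(t-d_j)+(t-d_k)+1=d_i+2t-s-2<d_i .
\]
Therefore $w=0$.

Now (\ref{multiple}) gives $Du=hu$ with $h\in S$. Since $D$ strictly lowers the
total degree in the variables $a,b$, this forces $h=0$. So $Du=0$, and then
$L\,DF=0$ gives $DF=0$.
\end{proof}

\begin{proposition}\label{injective}
Let $1\le t\le (s+1)/2$, and assume that $1,2,\dots,t$ are non-zero in $K$. If
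$F\in T_{t-1}$ and $LF\in IT$, then $F\in IT$.
\end{proposition}

\begin{proof}
Write
\begin{equation}\label{relation}
LF=u\cdot f,\qquad u_i\in T_{t-d_i}.
\end{equation}
Replacing each $u_i$ by its remainder on division by $L$ changes $F$ only by an
element of $IT$, so we may assume that $u\in S^3$. We may also assume that
$F\neq0$, so that $u\ne0$. The greatest common divisor of the $u_i$ is a
homogeneous element of $S$. It is prime to $L$, so it divides $F$. Cancelling
it, which does not increase $t$, we may assume that $u$ is primitive. By Lemma
\ref{killed}, all of $L$, $F$, $u_i$, $f_i$ now lie in the graded subring
$B=\ker D$ of $T$.

If $P\in B$ then $y\,\partial_aP=x\,\partial_bP$, so
\[
P':=x^{-1}\partial_aP
\]
is a polynomial. It lies in $B$, because
$x\,D(P')=D(\partial_aP)=\partial_a(DP)=0$. Thus $P\mapsto P'$ is a derivation
of $B$. It lowers degrees by one, and $f_i'=0$ and $L'=1$. Applying it $k$ times
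to (\ref{relation}) gives
\begin{equation}\label{descend}
LF^{(k)}+kF^{(k-1)}=u^{(k)}\cdot f\in IT .
\end{equation}
Since $F$ has degree $t-1$, we have $F^{(t)}=0$. Taking $k=t,t-1,\dots,1$ in
(\ref{descend}), we find in turn that $F^{(t-1)},\dots,F',F$ lie in $IT$.
\end{proof}

It remains to specialize $a$ and $b$, and to dualize.

\begin{theorem}\label{main}
Over any field $K$ of characteristic zero, every graded Artinian complete
intersection $A=K[x,y,z]/(f_1,f_2,f_3)$ has the Weak Lefschetz property. The
same holds over an infinite field of characteristic $p>0$ if the socle degree
satisfies $s\le 2p-2$.
\end{theorem}

\begin{proof}
In either case Proposition \ref{injective} applies to every $t$ with
$1\le t\le(s+1)/2$. It says that the map of free $K[a,b]$-modules
\[
\times L:A_{t-1}\otimes_K K[a,b]\longrightarrow A_t\otimes_K K[a,b]
\]
is injective. So its matrix has a non-zero minor of size $\dim_K A_{t-1}$.
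Choose one such minor for each $t$. As $K$ is infinite, there is a point
$(\alpha,\beta)\in K^2$ at which none of them vanishes. For
$\ell=z+\alpha x+\beta y$, the map $\times\ell:A_{t-1}\to A_t$ is then injective
for all $t\le(s+1)/2$.

If $(s+1)/2<t\le s$, then under (\ref{pairing}) the map
$\times\ell:A_{t-1}\to A_t$ is the transpose of the injective map
$\times\ell:A_{s-t}\to A_{s-t+1}$, so it is surjective. For $t>s$ its target is
zero.
\end{proof}

\begin{remark}\label{geometry}
The equation $L=0$ says that the point $(x:y:z)$ lies on the line with
coordinates $(a,b)$. The derivation $D$ turns the line while fixing the point.
Lemma \ref{killed} says that a primitive syzygy of low degree on the generic line
does not change under this motion. In the proof of the Grauert--M\"ulich theorem,
the corresponding step is that a destabilizing subsheaf on the incidence variety
is constant along the fibres over $\mathbb P^2$. One then descends that subsheaf
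to $\mathbb P^2$ and contradicts semistability. Here the subsheaf is replaced by
one triple of polynomials, and (\ref{descend}) yields $F\in IT$ directly. We
never have to rule out syzygies of low degree, which do exist when one $d_i$ is
large. This is why no separate argument is needed in that case.
\end{remark}

\begin{remark}\label{sharp}
For no prime $p$ can the bound $2p-2$ be replaced by $2p-1$. In characteristic
$p$, consider
\[
A=K[x,y,z]/(x^2,y^p,z^p),
\]
which has socle degree $2p-1$. Its Hilbert function in degrees $0,\dots,p$ is
$1,3,\dots,2p-1,2p-1$. If multiplication by a linear form $\ell$ had maximal rank
in every degree, it would be injective at each step from $A_0$ to $A_p$, giving
$\ell^p\ne0$. But the $p$-th power of every linear form lies in
$(x^p,y^p,z^p)$, and so is zero in $A$. For $p=2$ this is the example in
\cite{HMNW}, Remark 2.9.
\end{remark}

\end{document}
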